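\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[paper=a4paper]{geometry}
\usepackage[T1]{fontenc}

\title[Quadratic homoclinic tangencies]{Quadratic homoclinic tangencies in complex dimension 2: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fr}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\diamant}{\medskip\begin{center}$\diamond$\end{center}\medskip}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2.}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
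\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{normalization}[prop]{Normalization}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\begin{abstract}
Dujardin proved that a holomorphic family of 2-dimensional diffeomorphisms with a
non-persistent homoclinic tangency contains quadratic tangencies unfolding with positive
speed, provided that the multipliers of the saddle are not persistently resonant. We give a
short proof, which uses neither smooth linearization nor horseshoes, and needs no
assumption on the multipliers. Positive speed comes from the {\L}ojasiewicz gradient
inequality. The order of tangency is lowered by comparing two sheets of one fold of the
stable manifold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of the theory of homoclinic bifurcations (see~\cite{palis-takens}) starts from a
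quadratic tangency which unfolds with positive speed. In a smooth family this can be
arranged by a small perturbation. In a prescribed analytic family, for instance a family of
H\'enon maps, only the parameter can be moved, and such tangencies have to be produced by
the dynamics.

For real-analytic surface diffeomorphisms this was done by Takens~\cite{takens}, under a
condition on the multipliers of the saddle. Dujardin~\cite{dujardin} carried the method over
to holomorphic diffeomorphisms, assuming that the unstable and stable multipliers
satisfy no persistent relation $u_\la^is_\la^j=1$ with positive integers $i$ and $j$. He was
motivated by complex H\'enon maps: in the moderately dissipative regime, tangencies are
dense in the bifurcation locus~\cite{dujardin-lyubich}, and Avila, Lyubich and Zhang had
announced that quadratic ones give rise to the Newhouse phenomenon. As reported
in~\cite{dujardin}, their announcement also covers the creation of positive speed from a
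tangency that is already quadratic.

\diamant

We give a short proof of the first main theorem of~\cite{dujardin}, in a stronger form: the
multipliers are arbitrary. The definitions are those of~\cite{dujardin}, and are recalled
in~\S\ref{subs:conventions}.

\begin{mthm}\label{thm:main}
Let $\Omega\subset\C^2$ be open, let $\La$ be a complex manifold, and let
$f_\la:\Omega\to f_\la(\Omega)\subset\C^2$, $\la\in\La$, be a holomorphic family of
holomorphic diffeomorphisms. Suppose that a saddle fixed point $p_\la$ has a non-persistent
homoclinic tangency at $\la_0$.

Then every neighborhood of $\la_0$ contains a parameter at which $p_\la$ has a quadratic
homoclinic tangency unfolding with positive speed.
\end{mthm}

For polynomial automorphisms, the non-resonance condition is removed in~\cite{dujardin} by
assuming dissipativity and passing to another saddle. Neither is necessary, as one sees by
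applying Theorem~\ref{thm:main} to an iterate.

\begin{mcor}
If a saddle periodic point in a holomorphic family of polynomial automorphisms of $\C^2$
has a non-persistent homoclinic tangency at $\la_0$, then the same point has quadratic
homoclinic tangencies unfolding with positive speed at parameters arbitrarily close
to~$\la_0$.
\end{mcor}

To our knowledge the persistently resonant case, which includes families of Jacobian~$1$,
is new. The results of~\cite{dujardin} on persistent tangencies are not discussed here.

\diamant

The proof in~\cite{dujardin} moves a fold of the unstable manifold across the stable
lamination of a horseshoe, and shows that if the order of tangency never drops, then the
multipliers are resonant. The leaves of this lamination are extremely close to being straight.
Measuring the deviation takes Sternberg's $C^k$ linearization, estimates on high
derivatives of graph transforms, and a notion of dynamical slope. Further arguments, based on
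holomorphic motions and Puiseux series, control the number and the speed of the tangencies.

We play the fold of the unstable manifold against a fold of the \emph{stable} manifold
instead. Here is the idea on a model of cubic tangency. Let $f(x,y)=(ux,sy)$ near the saddle,
with $\abs{us}>1$, and suppose that $W^u$ and $W^s$ respectively contain the curves
\[
x=\la+Q(\la)(y-1)+(y-1)^3\qquad\text{and}\qquad y=\la+(x-1)^3,
\]
where $Q(0)=0$. For $y$ close to $1$ and $\abs\la\ll\abs s^n$, the preimage of the second curve
under $f^n$ consists of three sheets
\[
x=u^{-n}\big(1+(s^ny-\la)^{1/3}\big).
\]
Each of them is tangent to the first curve at some parameter $\la\sim u^{-n}$. If this tangency
is cubic, it takes place very close to the inflection point $y=1$, so the slope of the sheet is
equivalent to $Q(u^{-n})$. But to leading order the three slopes differ by cube roots of
unity, so this happens for at most one sheet. These slopes are also large enough to survive
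the nonlinear terms of $f$, once $f$ is put in an elementary normal form which exists at
every saddle.

Before this comparison can be made, the tangency must have positive speed. We obtain this
from the {\L}ojasiewicz inequality, whatever the order of tangency.

Several ingredients are borrowed. From~\cite{dujardin}, which follows~\cite{takens}, we keep
the choice of a tangency of minimal order, the pull-backs of a transverse stable branch, and
the idea of reading the slope of the unstable branch along the curve where its
$h^{\rm th}$ derivative vanishes. Proposition~\ref{prop:transverse} is
in~\cite[\S3.4]{dujardin}, with a different proof. Tangencies are created by persistence of
isolated intersections, as in~\cite{dujardin-lyubich}. Lemma~\ref{lem:gradient} is a version for
hypersurfaces of a lemma of Bedford, Lyubich and Smillie~\cite[Lem.~6.4]{bls}.
Lemma~\ref{lem:cross} is the holomorphic form of Shilnikov's cross coordinates
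(see~\cite{gts} and~\cite[\S2.1]{dgg}). Finally, tangencies between two folds, known as
double-round tangencies, are a classical tool in real dynamics (see
e.g.~\cite[\S3]{li-turaev}). What we add is the comparison of sheets and the use of the
gradient inequality. No result of~\cite{dujardin} or~\cite{takens} is used in the proofs.

\subsection*{Outline}
Section~\ref{sec:prelim} contains two general lemmas. In Section~\ref{sec:tangencies} we fix
the definitions and construct a transverse homoclinic point. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:proof}.

\subsection*{Notation and conventions}
We write $\D$ for the unit disk, $\B=\D^2$, and $\pi_1(x,y)=x$. The multipliers of $p_\la$ are
$u_\la$ and $s_\la$, with $\abs{s_\la}<1<\abs{u_\la}$. The relation $a_n\sim b_n$ means that
$a_n/b_n\to1$. Statements about sequences are meant for large $n$.

\section{Preliminary lemmas}\label{sec:prelim}

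\subsection{Perturbations of holomorphic equations}
We use Rouch\'e's theorem in the following two forms (see e.g.~\cite[\S10]{chirka}). In both,
$F_n\to F$ is a sequence of holomorphic maps converging uniformly near a zero of $F$.
\begin{itemize}
\item[(R1)] If $F:(\C^k,z_0)\to(\C^k,0)$ has an isolated zero at $z_0$, then $F_n$ has an
isolated zero $z_n$, with $z_n\to z_0$.
\item[(R2)] If $F(w,z)$ is scalar, $z\in\C$, and $z_0$ is a simple zero of $F(w_0,\cdot)$, then
$F_n(w,z)=0$ has a holomorphic solution $z=z_n(w)$ on a fixed neighborhood of $w_0$, which
converges uniformly to the solution of $F=0$ through $(w_0,z_0)$.
\end{itemize}

We also need the {\L}ojasiewicz gradient inequality~\cite{lojasiewicz} (see
also~\cite[\S6]{bierstone-milman}): near a zero of a real-analytic function $g$, one has
$\abs g^\theta\leq C\norm{dg}$ for some $\theta\in(0,1)$ and $C>0$. If $\varphi$ is holomorphic
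and $\varphi(z_0)=0$, taking $g=\abs\varphi^2$ provides an integer $q\geq2$ and a constant $C$
such that
\begin{equation}\label{eq:loja}
\abs\varphi^{1-1/q}\leq C\norm{d\varphi}\quad\text{near }z_0.
\end{equation}

\begin{lem}\label{lem:gradient}
Let $\varphi$ and $(g_n)$ be holomorphic functions on a neighborhood of $z_0\in\C^k$. Assume
that the $g_n$ vanish nowhere and tend uniformly to $0$. If $z_n\to z_0$ and
$\varphi(z_n)=g_n(z_n)$, then
\[
d\varphi(z_n)\neq0\quad\text{and}\quad\norm{dg_n(z_n)}=o\big(\norm{d\varphi(z_n)}\big).
\]
\end{lem}

\begin{proof}
Since $\varphi(z_0)=0$ and $\varphi(z_n)\neq0$, the first assertion follows
from~\eqref{eq:loja}. On a ball about $z_0$ write $g_n=r_n^q$, with $r_n$ holomorphic. Then
$r_n\to0$ uniformly, so $dr_n(z_n)\to0$, and at $z_n$ we have
\[
\norm{dg_n}=q\abs\varphi^{1-1/q}\norm{dr_n}\leq Cq\norm{d\varphi}\norm{dr_n}.\qedhere
\]
\end{proof}

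\subsection{Orbits passing near the saddle}
Put $\rho_\la=\max(\abs{u_\la}^{-1},\abs{s_\la})$, and shrink $\La$ around $\la_0$ so that
$\sup\rho_\la<1$.

\begin{lem}\label{lem:cross}
After shrinking $\La$ again, there are local coordinates $(x,y)\in\B$ centered at $p_\la$ and
holomorphic in $\la$, in which $W^s_\loc=\set{x=0}$ and $W^u_\loc=\set{y=0}$, and
holomorphic functions $X_n,Y_n:\La\times\B\to\D$ of $(\la,x,y)$ such that
\begin{equation}\label{eq:cross}
f_\la^n(X_n,y)=(x,Y_n)
\end{equation}
and, uniformly on $\La\times\B$,
\begin{equation}\label{eq:estimate}
X_n=u_\la^{-n}x\,e^{O(n\rho_\la^n)},\qquad Y_n=s_\la^ny\,e^{O(n\rho_\la^n)}.
\end{equation}
In particular $X_n$ and $Y_n$ tend uniformly to $0$, and do not vanish where $xy\neq0$.
\end{lem}

\begin{proof}
All the constructions are holomorphic in $\la$, which we omit. By the stable manifold
theorem and Koenigs' theorem, we may assume that the axes are invariant and that $f$ is
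linear on each of them. Thus $f=(uxA,syB)$, with $A(x,0)=B(0,y)=1$. The products
\[
\alpha(y)=\prod_{k\geq0}A(0,s^ky),\qquad\beta(x)=\prod_{k\geq1}B(u^{-k}x,0)^{-1}
\]
converge uniformly near $0$. Passing to the coordinates $(x\alpha(y),y\beta(x))$ replaces $A$
and $B$ by $A\cdot\alpha(syB)/\alpha(y)$ and $B\cdot\beta(uxA)/\beta(x)$, which equal $1$ on both
axes. So we may assume that $A$ and $B$ are $1+O(xy)$. After a dilation, they are defined near
$\overline\B$ and as $C^1$ close to $1$ as we wish.

Given $(x,y)\in\B$, set $x_n=x$ and $y_0=y$. The sequence $(x_k,y_k)_{0\leq k\leq n}$ is an
orbit if and only if
\begin{equation}\label{eq:orbit}
x_k=\frac{x_{k+1}}{uA(x_k,y_k)},\qquad y_{k+1}=sy_kB(x_k,y_k)\qquad(0\leq k<n).
\end{equation}
There is $\theta<1$, independent of $n$ and $\la$, which bounds $\abs{uA}^{-1}$ and $\abs{sB}$,
and such that the right hand sides define a $\theta$-contraction, for the sup norm, of the
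closed unit polydisk in the unknowns $x_0,\dots,x_{n-1},y_1,\dots,y_n$. Its fixed point is
holomorphic in $(\la,x,y)$, and $X_n=x_0$, $Y_n=y_n$ satisfy~\eqref{eq:cross}.

By~\eqref{eq:orbit}, $\abs{x_k}\leq\theta^{n-k}$ and $\abs{y_k}\leq\theta^k$, so
$x_ky_k=O(\theta^n)$. Hence $A$ and $B$ are $e^{O(\theta^n)}$ along the orbit, and
\[
x_k=u^{k-n}x\,e^{O(n\theta^n)},\qquad y_k=s^ky\,e^{O(n\theta^n)}.
\]
This improves the previous bound to $x_ky_k=O(\rho^n)$. Repeating the last step with $\rho$ in
place of $\theta$ gives~\eqref{eq:estimate}.
\end{proof}

\section{Homoclinic tangencies and transverse intersections}\label{sec:tangencies}

\subsection{Conventions}\label{subs:conventions}
A \emph{stable branch} is an open piece of $f_\la^{-n}(W^s_\loc)$, for a fixed $n$, followed
holomorphically with $\la$. Unstable branches are defined in the same way from
$f_\la^n(W^u_\loc)$. Suppose that for $\la=\la_0$ a stable and an unstable branch meet at
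$\tau\neq p_{\la_0}$. Write them near $\tau$ as graphs over a common coordinate $t$ vanishing
at $\tau$, and let $D(\la,t)$ be the difference of the two functions.

There is a \emph{tangency of order $h\geq1$} at $\tau$ if $D(\la_0,\cdot)$ has a zero of
multiplicity $h+1$ at $0$. As in~\cite[\S3.1]{dujardin}, tangencies are understood to have
finite order. The tangency is \emph{quadratic} if $h=1$. It is \emph{non-persistent} if, in some
fixed neighborhood of $\tau$, the branches are transverse for parameters arbitrarily close to
$\la_0$. Equivalently, the discriminant of the Weierstrass polynomial of $D$ is not identically
zero. This remains true on a suitable holomorphic disk through $\la_0$. Since positive speed
means by definition positive speed along some disk, \emph{we assume from now on that $\La$ is a
disk}. The tangency is then
\begin{itemize}
\item non-persistent if and only if $(\la_0,0)$ is an isolated zero of $(D,\fr_tD)$;
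\item said to unfold with \emph{positive speed} if $\fr_\la D(\la_0,0)\neq0$
(cf.~\cite[\S3.3]{dujardin}).
\end{itemize}
Observe that $h+1$ is the intersection multiplicity of the branches, and that positive speed
means that the surfaces they sweep out in $\La\times\C^2$ are transverse. So these notions do
not depend on the coordinates, nor on the point chosen in the orbit of $\tau$.

We fix the coordinates of Lemma~\ref{lem:cross} once and for all. A tangency at any parameter
of $\La$ will be described as follows.

\begin{normalization}\label{norm}
Translate the parameter so that the tangency occurs at $\la=0$. Choose two \emph{base points}
$(x_*,0)$ and $(0,y_*)=f_0^N(x_*,0)$ of its orbit in $\B$; note that $x_*y_*\neq0$. The unstable
branch through $(0,y_*)$ and the stable branch through $(x_*,0)$ are graphs
\[
\Delta^u_\la=\set{x=\varphi(\la,y)},\qquad\Delta^s_\la=\set{y=\psi(\la,x)}.
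\]
We put $a=\fr_\la\varphi(0,y_*)$ and $b=\fr_\la\psi(0,x_*)$.
\end{normalization}

Either of $\varphi$ and $\psi$ can serve as $D$. In particular, if the speed is positive, then
$a$ and $b$ are both non-zero. In this case
\begin{equation}\label{eq:ratio}
\abs{a/b}=\norm{d(\pi_1\circ f_0^N)(x_*,0)}.
\end{equation}
Indeed, let $G(\la,x,y)=\pi_1\circ f_\la^N(x,y)$. Differentiating $G(\la,x,\psi(\la,x))=0$ gives
$\fr_xG=0$ and $\fr_\la G=-b\,\fr_yG$ at $(0,x_*,0)$. At the same point $\fr_\la G=a$, because
$f_\la^N(x_*,0)\in\Delta^u_\la$ and $\fr_y\varphi(0,y_*)=0$.

\subsection{A transverse homoclinic point}

\begin{prop}\label{prop:transverse}
If $p_\la$ has a homoclinic tangency at some parameter, then it has a transverse homoclinic
point at the same parameter.
\end{prop}

\begin{proof}
Use Normalization~\ref{norm} and fix $\la=0$. The map $(x,y)\mapsto(\varphi(y),\psi(x))$ has an
isolated zero at $(x_*,y_*)$, so by (R1) the system
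\[
\varphi(y)-X_n(x,y)=0,\qquad\psi(x)-Y_n(x,y)=0
\]
has solutions $z_n\to(x_*,y_*)$. By~\eqref{eq:cross}, the map $(x,y)\mapsto(X_n,y)$ is injective,
hence is a chart, and in this chart the two equations define $\Delta^u$ and
$f^{-n}(\Delta^s)$. By Lemma~\ref{lem:gradient}, their differentials at $z_n$ are non-zero
multiples of $dy+o(1)$ and $dx+o(1)$ respectively. So the intersection is transverse.
\end{proof}

\section{From degenerate to quadratic tangencies}\label{sec:proof}

\subsection{Reduction of Theorem~\ref{thm:main} to two propositions}
Call a tangency \emph{unbalanced} if it unfolds with positive speed and, for some choice of base
points,
\[
ay_*\neq bx_*.
\]
To explain this condition, note that the fold of $f_\la^n(\Delta^u_\la)$ reaches $x=x_*$ for
$\la\approx u^{-n}x_*/a$, while the fold of $f_\la^{-n}(\Delta^s_\la)$ reaches $y=y_*$ for
$\la\approx s^ny_*/b$. The inequality keeps these two parameters apart even when $us=1$. The
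excluded case is akin to the ``global resonance'' of area-preserving maps (see~\cite{dgg}).

\begin{prop}\label{prop:speed}
If there is a non-persistent tangency of order $h$ at $\la=0$, then there are non-persistent
unbalanced tangencies of order at most $h$ at parameters arbitrarily close to $0$.
\end{prop}

\begin{prop}\label{prop:order}
If there is an unbalanced tangency of order $h\geq2$ at $\la=0$, then there are non-persistent
tangencies of order less than $h$ at parameters arbitrarily close to $0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U\subset\La$ be an open neighborhood of $\la_0$, and let $h$ be the least order of a
non-persistent homoclinic tangency of $p_\la$ with $\la\in U$. By
Proposition~\ref{prop:speed}, some parameter in $U$ has an unbalanced tangency of order $h$. It
unfolds with positive speed by definition, and $h=1$ by Proposition~\ref{prop:order}.
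\end{proof}

\subsection{Proof of Proposition~\ref{prop:speed}: positive speed}
We use Normalization~\ref{norm}.

\step{1}{secondary tangencies have positive speed}
By Proposition~\ref{prop:transverse}, $f_0$ has a transverse homoclinic orbit. Pick points
$(x',0)$ and $(0,y')=f_0^M(x',0)$ of this orbit in $\B$, and let
$H(\la,x,y)=\pi_1\circ f_\la^M(x,y)$ near $(0,x',0)$. Then $\set{H=0}$ is a stable branch, and
$\fr_xH(0,x',0)\neq0$ by transversality. Since $Y_n\to0$, by (R2) the equation
\[
H(\la,x,Y_n(\la,x,y))=0
\]
has a solution $x=\xi_n(\la,y)$ close to $x'$, on a fixed neighborhood of $(0,y_*)$. Put
\[
\gamma_n(\la,y)=X_n(\la,\xi_n(\la,y),y).
\]
These functions vanish nowhere and tend uniformly to $0$. By~\eqref{eq:cross}, $f_\la^n$ maps
the graph $\set{x=\gamma_n(\la,y)}$ into $\set{H=0}$, so this graph is a stable branch.

Let $D_n=\varphi-\gamma_n$. The initial tangency is non-persistent, so by (R1) the map
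$(D_n,\fr_yD_n)$ has an isolated zero $(\la_n,y_n)\to(0,y_*)$. This is a non-persistent
homoclinic tangency. Its order is at most $h$, because
$\fr_y^{h+1}D_n(\la_n,y_n)\to\fr_y^{h+1}\varphi(0,y_*)\neq0$. By Lemma~\ref{lem:gradient}, applied
in the variables $(\la,y)$, we have $dD_n(\la_n,y_n)\neq0$. As $\fr_yD_n$ vanishes at this point,
$\fr_\la D_n$ does not, that is, the speed is positive.

\step{2}{they are unbalanced}
Fix $\la=\la_n$ and drop it from the notation. The new tangency point is
$\tau_n=(\gamma_n(y_n),y_n)$, and $\xi_n(y_n)\to x'$. As base points we take
\[
f^{-N}(\tau_n)\longrightarrow(x_*,0)\quad\text{and}\quad f^{n+M}(\tau_n)\longrightarrow(0,y').
\]
Since $x_*y'\neq0$, by~\eqref{eq:ratio} it is enough to show that the differential of
$\pi_1\circ f^{M+n+N}=H\circ f^n\circ f^N$ at $f^{-N}(\tau_n)$ tends to infinity. Differentiating
the identity $H\circ f^n(X_n,y)=H(x,Y_n)$ with respect to $x$, at $(\xi_n(y_n),y_n)$, we get
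\[
\fr_x(H\circ f^n)(\tau_n)\cdot\fr_xX_n=\fr_xH+\fr_yH\cdot\fr_xY_n.
\]
By the Cauchy estimates $\fr_xX_n$ and $\fr_xY_n$ tend to $0$. So the right hand side tends to
$\fr_xH(0,x',0)\neq0$, and $\fr_x(H\circ f^n)(\tau_n)\to\infty$. As $df^N$ at $f^{-N}(\tau_n)$
converges to an invertible map, the result follows.\qed

\subsection{Proof of Proposition~\ref{prop:order}: lowering the order}
We use Normalization~\ref{norm}, with $ay_*\neq bx_*$, and write $u=u_0$, $s=s_0$. Replacing
$f_\la$ by its inverse and swapping the coordinates exchanges $(u^{-1},X_n,\varphi,a,y_*)$ with
$(s,Y_n,\psi,b,x_*)$, and preserves all our assumptions. So we may assume that $\abs{us}\geq1$,
that is, $\rho_0=\abs s$. Let $\kappa=0$ if $\abs{us}>1$ and $\kappa=1$ if $\abs{us}=1$, and
restrict $n$ to a sequence along which $(us)^{-n}\to\kappa$. Put $\mu_*=\kappa x_*/a$. In both
cases
\[
\omega:=y_*-b\mu_*\neq0.
\]

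Up to errors $O(\abs\la^2+\abs{\la t}+\abs t^{h+2})$ we have
\[
\varphi(\la,y_*+t)=a\la+ct^{h+1},\qquad\psi(\la,x_*+t)=b\la+c't^{h+1},
\]
where $cc'\neq0$. Fix numbers $\e_n$ and $\delta_n$ such that
\[
c'\e_n^{h+1}=s^n,\qquad\delta_n=u^{-n}\e_n,
\]
and rescale the parameter by $\la=s^n\mu$, with $\mu$ bounded. Then $(u_\la/u)^n$ and
$(s_\la/s)^n$ are $1+O(n\abs s^n)$, so $\rho_\la^n=O(\abs s^n)$. Since $n\abs s^n=o(\e_n)$, the
estimates~\eqref{eq:estimate} give, uniformly,
\begin{equation}\label{eq:rescaled}
X_n=u^{-n}\big(x+o(\e_n)\big),\qquad Y_n=s^n\big(y+o(1)\big).
\end{equation}

\step{1}{the sheets of $f_\la^{-n}(\Delta^s_\la)$}
Substituting $x=x_*+\e_nz$, we find that
\[
s^{-n}\big(\psi(\la,x)-Y_n(\la,x,y)\big)\longrightarrow b\mu+z^{h+1}-y,
\]
locally uniformly in $(\mu,z,y)\in\C^2\times\D$. Let $\zeta$ be any of the $h+1$ distinct roots of
$\zeta^{h+1}=\omega$, and let $Z(\mu,y)$ be the determination of $(y-b\mu)^{1/(h+1)}$ with
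$Z(\mu_*,y_*)=\zeta$. By (R2), on a fixed neighborhood of $(\mu_*,y_*)$, the equation $\psi=Y_n$
has a solution $z=Z_n(\mu,y)$ converging uniformly to $Z$. Put
\[
\gamma_n(\mu,y)=X_n\big(s^n\mu,\,x_*+\e_nZ_n(\mu,y),\,y\big).
\]
By~\eqref{eq:cross}, $f_\la^n$ maps the graph $\set{x=\gamma_n(\mu,y)}$ into $\Delta^s_\la$, so this
graph is a stable branch. By~\eqref{eq:rescaled},
\begin{equation}\label{eq:sheet}
\gamma_n(\mu,y)=u^{-n}x_*+\delta_n\big(Z(\mu,y)+o(1)\big).
\end{equation}
The term $o(1)$ is holomorphic and uniformly small on a fixed neighborhood of $(\mu_*,y_*)$, so
its derivatives tend to $0$ as well.

\step{2}{each sheet becomes tangent to $\Delta^u_\la$}
Let $D_n(\mu,y)=\varphi(s^n\mu,y)-\gamma_n(\mu,y)$. Since $s^{-n}\gamma_n\to\kappa x_*=a\mu_*$, we have
\[
s^{-n}D_n(\mu,y_*+\e_nw)\longrightarrow a(\mu-\mu_*)+\frac c{c'}\,w^{h+1},
\]
uniformly near $(\mu,w)=(\mu_*,0)$. This point is the only common zero of the limit and of its
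$w$-derivative. By (R1), $(D_n,\fr_yD_n)$ has an isolated zero $(\mu_n,y_n)\to(\mu_*,y_*)$. Thus
there is a non-persistent homoclinic tangency at the parameter $\la_n=s^n\mu_n$, and
$\la_n\to0$. Denote its order by $h_n(\zeta)$.

\step{3}{comparison of two sheets}
The function $\fr_y^h\varphi(0,\cdot)$ has a simple zero at $y_*$. So near $(0,y_*)$,
$\fr_y^h\varphi$ is the product of a non-vanishing function and of $y-\eta(\la)$, where $\eta$ is
holomorphic and $\eta(0)=y_*$. Define
\[
P(\la)=\varphi(\la,\eta(\la)),\qquad Q(\la)=\fr_y\varphi(\la,\eta(\la)).
\]
These holomorphic germs depend only on $\varphi$, and $P(\la)\sim a\la$ as $\la\to0$.

Suppose that $h_n(\zeta)\geq h$ for all $n$ in an infinite set $S$, and let $n\to\infty$ in $S$.
Then
\begin{equation}\label{eq:jets}
\fr_y^j\varphi(\la_n,y_n)=\fr_y^j\gamma_n(\mu_n,y_n)\qquad(0\leq j\leq h).
\end{equation}
For $j=h$ the right hand side is $O(\delta_n)$ by~\eqref{eq:sheet}, hence
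$y_n-\eta(\la_n)=O(\delta_n)$. Because $h\geq2$, both $\fr_y\varphi$ and $\fr_y^2\varphi$ vanish at
$(0,y_*)$. Therefore replacing $y_n$ by $\eta(\la_n)$ changes $\varphi(\la_n,y_n)$ and
$\fr_y\varphi(\la_n,y_n)$ by $o(\delta_n)$ only. The cases $j=0$ and $j=1$ of~\eqref{eq:jets},
together with~\eqref{eq:sheet}, now give
\[
P(\la_n)\sim u^{-n}x_*,\qquad
Q(\la_n)\sim\delta_n\,\fr_yZ(\mu_*,y_*)=\frac{\delta_n\,\zeta}{(h+1)\,\omega}.
\]
By the first relation, $\la_n\sim u^{-n}x_*/a$. By the second, $Q$ is not identically zero. It is
therefore equivalent to a monomial at $0$, so $Q(\la_n)\sim Q(u^{-n}x_*/a)$. We conclude that
\[
\zeta=(h+1)\,\omega\,\lim_{n\in S}\frac{Q(u^{-n}x_*/a)}{\delta_n}.
\]

The right hand side does not involve $\zeta$. So if $\zeta\neq\zeta'$ are two roots, there is no
infinite set of integers on which both $h_n(\zeta)\geq h$ and $h_n(\zeta')\geq h$. For every large
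$n$ in our sequence, one of these two non-persistent tangencies has order less than $h$. This
proves Proposition~\ref{prop:order}, and with it Theorem~\ref{thm:main}.\qed

\begin{rmk}
Step 3 needs two sheets. For a real family and $h$ even, only one of the sheets is real, so the
argument does not recover Takens' theorem on real parameters.
\end{rmk}

\end{document}
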